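\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K_\alpha}
\newcommand{\Fa}{\mathcal F_\alpha}
\DeclareMathOperator{\vol}{vol}

\title{Tent-tiles and lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each of the ten special Pisot units determines a self-affine set called a tent-tile. Scheicher, Sirvent and Surer proved that a tent-tile is the closure of its interior by relating it to the Rauzy fractals of four families of substitutions. We give a short elementary proof that treats all ten tiles at once and uses neither substitutions nor Rauzy fractals. It also yields an explicit lower bound for the measure of a tent-tile.
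\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>1$ be real numbers with $\alpha^{-1}+\beta^{-1}=1$. The tent map with slopes $\alpha$ and $-\beta$ is
\[
T_\alpha\colon[0,1]\longrightarrow[0,1],\qquad
x\longmapsto\begin{cases}\alpha x,&\text{if }0\le x\le\alpha^{-1};\\ \beta(1-x),&\text{if }\alpha^{-1}\le x\le1.\end{cases}
\]
Lagarias, Porta and Stolarsky \cite{LPS1,LPS2} investigated its periodic points when $\alpha$ is a \emph{special Pisot number}, which means that $\alpha$ and $\beta$ are both Pisot numbers. By a theorem of Smyth \cite{Smyth} there are eleven such numbers, namely $2$ and the ten units in Table~\ref{tab}. If $\alpha$ is one of these units and has degree $d+1$, then the Galois conjugates of the two branches of $T_\alpha$ define two contractions of a Euclidean space $\KK\cong\RR^d$. Their attractor $\Fa$ is the \emph{tent-tile} of $\alpha$ (see Definition~\ref{def:tile}).

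Our purpose is to give a direct proof of the following theorem of Scheicher, Sirvent and Surer \cite[Theorem~1.1]{SSS}.

\begin{theorem}\label{main}
For every special Pisot unit $\alpha$, the tent-tile $\Fa$ is compact and equals the closure of its interior.
\end{theorem}

As a by-product we bound the measure of $\Fa$ from below (Corollary~\ref{measure}). The article \cite{SSS} also contains computer-assisted results on the boundary dimensions and tilings of the individual tiles. We do not reprove those.

\begin{table}[ht]
\begin{tabular}{||l|c|c|c||}
\hline\hline
Minimal polynomial of $\lambda$ & $\lambda\approx$ & $\{a,b\}$ & $\{\lambda^a,\lambda^b\}\approx$\\
\hline\hline
$t^2-t-1$ & $1.618$ & $\{1,2\}$ & $\{1.618,\ 2.618\}$\\ \hline
$t^3-t^2-1$ & $1.466$ & $\{1,3\}$ & $\{1.466,\ 3.148\}$\\ \hline
$t^4-t^3-1$ & $1.380$ & $\{1,4\}$ & $\{1.380,\ 3.630\}$\\ \hline
$t^3-t-1$ & $1.325$ & $\{1,5\}$ & $\{1.325,\ 4.080\}$\\ \hline
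$t^3-t-1$ & $1.325$ & $\{2,3\}$ & $\{1.755,\ 2.325\}$\\
\hline\hline
\end{tabular}
\vspace{0.3cm}
\caption{The ten special Pisot units, arranged in pairs $\{\alpha,\beta\}=\{\lambda^a,\lambda^b\}$.}\label{tab}
\end{table}

The proof in \cite{SSS} introduces four families of substitutions. For each family it verifies a system of set equations that identifies affine copies of tent-tiles with pieces of a Rauzy fractal. It then applies the theorem of Sirvent and Wang \cite[Theorem~4.1]{SW} that such pieces are the closures of their interiors. The proof below replaces all of these steps, including the appeal to \cite{SW}.

Our tool is the prism $[0,1]\times\Fa$. Since $\alpha$ and $\beta$ are powers of one number $\lambda$, finitely many linear images of its left and right parts form, modulo a lattice, a closed set that is invariant under multiplication by $\lambda$. This set contains a segment of the expanding line, so it contains the whole line. The line is dense modulo the lattice, so the set is everything, and Baire's theorem gives an interior point of $\Fa$. Beyond textbook facts we need only Smyth's theorem, on which \cite{SSS} relies as well.

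The ingredients of this argument have precedents. Prisms over Rauzy fractals serve as natural extension domains for beta-transformations, see Ito and Rao \cite{IR}. The closest work is that of Kalle and Steiner \cite[Section~3.1]{KS}. For maps of constant Pisot unit slope they show that lattice translates of the closed natural extension domain cover the space, which they deduce from a description of the periodic expansions. Codings of toral automorphisms by two-sided beta-shifts were studied by Schmidt \cite{Schmidt}, and a general framework for Galois conjugates of iterated function systems is due to Rao, Wen and Yang \cite{RWY}. Passing from a covering to interior points, and from there to the closure of the interior, is standard for self-affine tiles. The same goes for projecting an attractor to a closed invariant subset of a torus; see \cite[Section~3]{Daviaud} for a recent instance on the circle. Our device for handling two different slopes is a Kakutani--Rokhlin tower, and the multiplicative dependence of $\alpha$ and $\beta$ that makes it possible is already used in \cite{SSS}. What we contribute is the observation that this tower, together with its reflection, gives the covering at once.

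Section~\ref{sec:prel} fixes the notation. The covering is established in Section~\ref{sec:cover}, and Section~\ref{sec:proof} derives Theorem~\ref{main} and the bound on the measure.

\section{Preliminaries}\label{sec:prel}

\subsection{Special Pisot numbers}

A Pisot number is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. We use the following result.

\begin{proposition}[Smyth \cite{Smyth}]\label{smyth}
There are exactly eleven real numbers $\alpha>1$ such that $\alpha$ and $\alpha/(\alpha-1)$ are both Pisot numbers.
\end{proposition}

One of them is $2$. The four numbers $\lambda$ in Table~\ref{tab} are well-known Pisot units, so their positive powers are Pisot units too. In every row we have $\lambda^{-a}+\lambda^{-b}=1$; for the fourth row, note that $t^5-t^4-1=(t^3-t-1)(t^2-t+1)$. Thus the table lists the other ten special Pisot numbers.

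From now on we fix a special Pisot unit $\alpha$, put $\beta=\alpha/(\alpha-1)$, and write
\[
\alpha=\lambda^a,\qquad \beta=\lambda^b
\]
with a Pisot unit $\lambda$ and positive integers $a,b$ taken from the table. Since $\lambda$ is one of $\alpha$, $\beta$, $\alpha/\beta$, $\beta/\alpha$, we have $\QQ(\lambda)=\QQ(\alpha)$.

\subsection{Definition of tent-tiles}

Let $\sigma_1,\dots,\sigma_r$ be the real embeddings of $\QQ(\alpha)$ other than the identity, and let $\sigma_{r+1},\dots,\sigma_{r+s}$ represent the conjugate pairs of non-real embeddings. Put $d=r+2s$ and $\KK=\RR^r\times\CC^s\cong\RR^d$. For $z\in\QQ(\alpha)$ let
\[
\psi(z)=(\sigma_1(z),\dots,\sigma_{r+s}(z))\in\KK,
\]
and let $\Psi[z]\colon\KK\to\KK$ be coordinatewise multiplication by $\psi(z)$. As $\lambda$ is a Pisot number, $\Psi[\lambda]$ is an invertible contraction. Hence so are the affine maps
\[
f_L(y)=\Psi[\alpha]\,y,\qquad f_R(y)=\psi(\beta)-\Psi[\beta]\,y .
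\]

\begin{definition}[cf.~\cite{LPS2,SSS}]\label{def:tile}
The \emph{tent-tile} $\Fa$ is the unique non-empty compact subset of $\KK$ with $\Fa=f_L(\Fa)\cup f_R(\Fa)$.
\end{definition}

Existence and uniqueness are due to Hutchinson \cite{Hutchinson}. We have $0\in\Fa$, because $f_L^n(y)\to0$ for any $y\in\Fa$.

\subsection{The Minkowski lattice}

For $z\in\ZZ[\lambda]$ write $\hat z=(z,\psi(z))\in\RR\times\KK$. By Vandermonde's determinant, the vectors $\hat z$ with $z=1,\lambda,\dots,\lambda^d$ form a basis of $\RR\times\KK$. Therefore
\[
\Lambda=\{\hat z: z\in\ZZ[\lambda]\}
\]
is a lattice. Multiplication by $\lambda$ extends to the invertible linear map
\[
M\colon\RR\times\KK\longrightarrow\RR\times\KK,\qquad (x,y)\longmapsto(\lambda x,\Psi[\lambda]\,y),
\]
and $M\Lambda\subset\Lambda$. The next fact is classical.

\begin{lemma}\label{dense}
The group $\psi(\ZZ[\lambda])$ is dense in $\KK$.
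\end{lemma}

\begin{proof}
It is the projection of $\Lambda$ to $\KK$, so it contains a basis of $\KK$ over $\RR$. It is also mapped into itself by the invertible contraction $\Psi[\lambda]$, so it contains bases consisting of arbitrarily short vectors. Every point of $\KK$ is approximated by integer combinations of such bases.
\end{proof}

\section{Relations between tent-tiles and lattice coverings}\label{sec:cover}

Cut the prism $P=[0,1]\times\Fa$ at the turning point of the tent map into
\[
P_L=[0,\alpha^{-1}]\times\Fa\qquad\text{and}\qquad P_R=[\alpha^{-1},1]\times\Fa .
\]
We have $M^a(x,y)=(\alpha x,f_L(y))$ and $\hat\beta-M^b(x,y)=(\beta(1-x),f_R(y))$. Both branches of $T_\alpha$ take values in $[0,1]$, and both $f_L$ and $f_R$ map $\Fa$ into itself. Hence
\begin{equation}\label{return}
M^aP_L\subset P\qquad\text{and}\qquad M^bP_R\subset\hat\beta-P .
\end{equation}
The tower formed by the earlier iterates is the compact set
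\[
Y=\bigcup_{j=0}^{a-1}M^jP_L\ \cup\ \bigcup_{j=0}^{b-1}M^jP_R\ \supset\ P .
\]

\begin{proposition}\label{cover}
The translates of $Y$ and $-Y$ by $\Lambda$ cover $\RR\times\KK$.
\end{proposition}

\begin{proof}
Let $W=(Y\cup-Y)+\Lambda$. This set is closed, being the sum of a compact set and a lattice, and $W=-W=W+\Lambda$. By \eqref{return},
\[
MY\subset Y\cup M^aP_L\cup M^bP_R\subset Y\cup(\hat\beta-Y)\subset W .
\]
Together with $M\Lambda\subset\Lambda$ this gives $MW\subset W$.

Since $0\in\Fa$, the set $W\supset P\cup-P$ contains the segment $[-1,1]\times\{0\}$. It therefore contains the images $[-\lambda^n,\lambda^n]\times\{0\}$ of this segment under all $M^n$, $n\ge0$, and so the whole line $\RR\times\{0\}$. Consequently
\[
W\supset(\RR\times\{0\})+\Lambda=\RR\times\psi(\ZZ[\lambda]).
\]
The set on the right is dense by Lemma~\ref{dense}. As $W$ is closed, $W=\RR\times\KK$.
\end{proof}

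\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Fa$ is compact by definition. By Proposition~\ref{cover}, countably many images of the compact set $P$ under affine bijections cover $\RR\times\KK$. By Baire's theorem one of them has an interior point. Hence so does $P=[0,1]\times\Fa$, and the interior $U$ of $\Fa$ is non-empty.

Let $y\in\Fa$ and $n\ge1$. Iterating the set equation, we find a composition $g$ of $n$ maps from $\{f_L,f_R\}$ with $y\in g(\Fa)\subset\Fa$. The set $g(\Fa)$ contains the non-empty open set $g(U)$, so it meets $U$. Its diameter tends to $0$ as $n\to\infty$. Thus $y\in\overline U$, and $\Fa=\overline U$.
\end{proof}

The covering also gives quantitative information. Let $\vol$ denote Lebesgue measure, with $\CC$ identified with $\RR^2$.

\begin{corollary}\label{measure}
If $\Delta$ is the discriminant of the minimal polynomial of $\lambda$, then
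\[
\vol(\Fa)\ \ge\ \frac{\sqrt{|\Delta|}}{2^{s+1}\,(a/\alpha+b/\beta)} .
\]
\end{corollary}

\begin{proof}
By Vandermonde's determinant, $\Lambda$ has covolume $2^{-s}\sqrt{|\Delta|}$. Proposition~\ref{cover} shows that this is at most $2\vol(Y)$. The map $M$ preserves measure because $\lambda$ is a unit, so
\[
\vol(Y)\le a\vol(P_L)+b\vol(P_R)=(a/\alpha+b/\beta)\vol(\Fa).\qedhere
\]
\end{proof}

\begin{remark}
The bound is attained when $\alpha$ is the golden ratio $\phi$. In that case $(a,b)=(1,2)$, $s=0$ and $\Delta=5$, so the bound equals $\phi/2$. The two contractions are $f_L(y)=-y/\phi$ and $f_R(y)=(1-y)/\phi^2$. Their attractor is the interval $[-1/(2\phi),\,1/2]$ (cf.~\cite[Section~2]{SSS}), whose length is $\phi/2$.
\end{remark}

\end{document}
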